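\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\P}{\operatorname{\mathbb P}}
\newcommand{\Eb}{\operatorname{\mathbf E}}
\newcommand{\Pb}{\operatorname{\mathbf P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\title[Fleming-Viot process in a random medium]{The spine of Fleming-Viot process\\ in a random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large scale motion of a Fleming-Viot process driven by simple random walk with bounded random killing rates. Two particles diffuse, in every dimension and in every stationary ergodic medium. On $\Z$, with i.i.d.\ rates taking infinitely many values, three or more particles are trapped: they move on the scale $(\log t)^2$ and obey Sinai's limit law.
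\end{abstract}
\maketitle

\section{Introduction}

The goal of this paper is to find how far a Fleming-Viot process with a fixed number $N$ of particles travels in time $t$ when the killing rates are random.

The particles perform simple random walks. A particle at $x$ dies at rate $k_x$ and is replaced by a child of a survivor. This is the Moran model of a population in a random fitness landscape, and the finite population counterpart of the parabolic Anderson model. The walks are symmetric and the rates are bounded above and below, so neither a drift nor deep traps are built into the model. The standard approximation, recalled below, predicts diffusive motion for every $N$. We prove that the prediction is right for $N=2$ and that, on $\Z$, it is wrong for every $N\geq3$.

\subsection{Literature review}
Particle systems of this kind were analyzed in \cite{BHM}. They have a unique infinite line of descent, called the spine \cite{BB}. Kwa\'snicki \cite{Kw} found that the Green function is the stationary density of two particles with symmetric motion. Burdzy, Engl\"ander and Marshall \cite{BEM} represented the spine of two Brownian particles as an $h$-process. Weighting the Green function by $h$, they showed that the spine differs from Brownian motion conditioned to survive. Their method is our starting point.

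An infinite population in a random medium is described by a single walk conditioned on survival. It concentrates on remote favorable islands; see \cite{EEEF,Szn,Kon}. For a finite population the usual description is thermal. If steps are rare compared with deaths, all particles sit at one site, and this site moves as a reversible chain with stationary weights $k_x^{-(N-1)}$. See \cite{SH} for this picture and \cite{JLR} for a limit theorem. In our setting that chain is a walk among uniformly elliptic conductances, so it is diffusive. For a related model of $N$ individuals on a line, Aranson, Tsimring and Vinokur \cite{ATV} argued that random mutation rates cause a logarithmic slowdown, while random reproduction rates are irrelevant in the long run. We know of no earlier theorem on the long time motion of the particle system itself.

The closest rigorous work is that of Lin and Lu \cite{LL}, on finite graphs. They showed that the spine of two reversible particles carries no stationary current, and that for $N\ge3$ it generically circulates around a triangle. (In \cite{LL2} they showed that $N=3$ is also the threshold for explosion of Brownian systems.) Our Proposition \ref{prop:per} and Lemma \ref{lem:bal} are versions of these two results from \cite{LL}. We give a different proof of the first, and we repeat their computation for the second. The new results are the limit theorems in random media.

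The scale $(\log t)^2$ was discovered by Sinai \cite{Sin} for a nearest neighbor walk with i.i.d.\ random drifts. The limit law was identified by Kesten \cite{Kes} and by Golosov. Bolthausen and Goldsheid \cite{BG} extended Sinai's theorem to strips of finite width by constructing a potential. We follow that plan, but their theorem does not apply here, because the distances between our particles are unbounded.

\subsection{Heuristics}
As in \cite{BEM}, we view the particles as one process in a product space and let $h_i$ be the probability that the spine passes through particle $i$. The spine then has an extra drift, given by the logarithmic gradient of $h_i$. We average this drift against the stationary distribution weighted by $h_i$.

For two particles the average vanishes on every edge, and this leads to a central limit theorem. For three or more particles it does not, and an asymmetric pattern of killing rates acts as a weak pump. In an i.i.d.\ medium the pumps point left and right at random. Over a distance $n$ their effects add up to a barrier of height about $\sqrt n$, which takes time about $e^{\sqrt n}$ to cross. Most of the work goes into showing that the effects do add up, and that they do not telescope.

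\subsection{On the scope of the results}
The rates need not be small or large, and no proof relies on software. For $N\geq3$ we do not treat dimensions $d\ge2$ or all finitely supported laws; in particular, two-valued media remain open.

\subsection{Organization of the paper}
Section \ref{sec:model} defines the model and states the two theorems. Section \ref{sec:per} finds a periodic medium in which the spine has nonzero velocity. Section \ref{sec:pot} constructs the potential, and Section \ref{sec:trap} derives the trapping. Section \ref{sec:two} deals with two particles.

\section{Model and main results}\label{sec:model}

\subsection{Notation and definitions}
Fix $N\ge2$, $d\geq 1$ and $0<k_-<k_+<\infty$. A medium is an element $k$ of $[k_-,k_+]^{\Z^d}$, and $\theta_xk$ is its shift by $x$. Each of $N$ particles carries $2d$ Poisson clocks of rate $1$, one for each direction, and steps in that direction when the clock rings. A particle at $x$ is killed at rate $k_x$. It is replaced at once by a child of one of the other $N-1$ particles, chosen uniformly. The child is born at the site of its parent.

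The state at time $t$ is $X_t=(X^1_t,\dots,X^N_t)$. The states $\bar x=(x,\dots,x)$ are called diagonal, and $X_0=\bar0$ unless stated otherwise. The process \emph{in a box $I$} is obtained by suppressing all steps that would leave $I$.

We write $\P,\E$ for the process in a given medium and $\Pb,\Eb$ for the medium. The \emph{averaged law} is $\Eb\P$. Positive constants $c,C$ may change from line to line.

A \emph{cycle} starts in a diagonal state, waits for the first ring of a clock, and ends at the first moment from then on when the state is diagonal. Let $Y_n$ be the site of the particles at the end of the $n$-th cycle. This is a Markov chain. Its kernel is denoted by $p_I$ in a box $I$ and by $p$ in $\Z^d$.

\subsection{Regeneration and the spine}
\begin{lemma}\label{lem:cyc}
The following hold in every box and in $\Z^d$, uniformly in the medium. The constants in (i), (ii) and (iv) do not depend on $k_+$.

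(i) From any state, with probability at least $c$, no clock rings in $[0,1]$ and all particles at time $1$ descend from one initial particle.

(ii) There is $\lambda>0$ such that the duration of a cycle, and the number $\Lambda$ of rings in it, are each at least $r$ with probability at most $Ce^{-2\lambda r}$. During a cycle from $\bar x$ all particles stay within distance $\Lambda$ of $x$.

(iii) If $y$ is a neighbor of $x$ then, with probability at least $c$, a cycle from $\bar x$ ends at $\bar y$ and has $\Lambda=1$.

(iv) If two pairs (box, medium) agree within distance $r$ of $x$, their cycles from $\bar x$ can be coupled to coincide with probability at least $1-Ce^{-2\lambda r}$.
\end{lemma}

\begin{proof}
Suppose no clock rings, and pick a particle with the smallest killing rate. Until its family has size $0$ or $N$, the size increases at a rate which is at least $k_-$ and at least the rate of decrease. So the next change is an increase, and occurs within time $1/N$, with probability at least $(1-e^{-k_-/N})/2$. This proves (i).

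The event in (i) produces a diagonal state. Hence the duration of a cycle has an exponential tail, and so does $\Lambda$, by a Poisson tail bound. Only a step can increase the largest distance of a particle from $x$. This gives (ii) and (iv). For (iii), prescribe one step to $y$, followed by the replacement of the other particles by children of the particle at $y$.
\end{proof}

By (i), exactly one particle alive at time $t$ has descendants at all later times. Its position $J_t$ is the \emph{spine}. Let $h_i(\eta)$ be the probability that the spine passes through particle $i$ when the initial state is $\eta$. Let $\eta^{i\to v}$ be $\eta$ with particle $i$ moved to $v$. By the Markov property at the ringing times, the expected number of steps of $J$ from $u$ to a neighbor $v$ during $[0,t]$ is
\begin{equation}\label{eq:spine}
\E\int_0^t\sum_{i=1}^N \mathbf 1_{\{X^i_s=u\}}\,h_i(X_s^{i\to v})\,ds .
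\end{equation}
Thus the spine jumps at rate $h_i(\eta^{i\to v})/h_i(\eta)$. This is the lattice form of the drift $h_x/h$ in \cite{BEM}.

\subsection{Main results}

\begin{theorem}\label{thm:sinai}
Let $d=1$ and $N\ge3$. Suppose that the $k_x$ are i.i.d.\ and that the support of their law is an infinite subset of $[k_-,k_+]$. There is $\sigma\in(0,\infty)$ such that, under the averaged law, $\sigma^2J_t/(\log t)^2$ converges in distribution, as $t\to\infty$, to the law with density
\begin{equation}\label{eq:KG}
\frac2\pi\sum_{j=0}^\infty\frac{(-1)^j}{2j+1}\exp\Big(-\frac{(2j+1)^2\pi^2}{8}|u|\Big),\qquad u\in\R.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:two}
Let $d\ge1$ and $N=2$, and suppose that the medium is stationary and ergodic. Under the averaged law, $(n^{-1/2}J_{nt})_{t\ge0}$ converges in distribution to a Brownian motion with no drift and a deterministic nondegenerate covariance matrix.
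\end{theorem}

The proofs give the same statements for each particle $X^i$ in place of $J$. Theorem \ref{thm:sinai} applies to the rates $Kk_x$ for every $K>0$. So the thermal approximation gives the wrong long time behavior, no matter how rare the steps are.

\section{Drift of the spine in a periodic medium}\label{sec:per}

In this section $d=1$ and $k$ has period $q$.

\begin{proposition}\label{prop:per}
The limit $v=\lim J_t/t$ exists a.s.\ and has the same sign as $\lim Y_n/n$. It is a rational function of $(k_0,\dots,k_{q-1})\in(0,\infty)^q$. If $N\ge3$ and $q=N+1$, this function is not identically zero.
\end{proposition}

\begin{proof}
\emph{Step 1: rationality.} The chain $Y$ modulo $q$ is finite and irreducible. The first assertion follows from the law of large numbers for the displacements and durations of the cycles. Since $|J_t|$ is at most the number of rings by time $t$, we also have $\E J_t/t\to v$.

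The genealogy depends only on the positions modulo $q$. Let $\pi$ be the stationary distribution of $X$ modulo $q$. Then \eqref{eq:spine} gives
\[
v=\sum_\eta\pi(\eta)\sum_{i=1}^N\big(h_i(\eta^{i\to\eta_i+1})-h_i(\eta^{i\to\eta_i-1})\big).
\]
The $h_i$ are absorption probabilities for the finite chain that records the positions modulo $q$ and the set of descendants of particle $i$. All transition rates are affine in $k$. By Cramer's rule, $\pi$, $h_i$ and $v$ are rational in $k$.

\emph{Step 2: a barrier.} Let $q=N+1$, fix $B\geq 1$, and put
\[
k_0=N-1,\qquad k_1=\dots=k_{q-2}=(N-1)K,\qquad k_{q-1}=(N-1)KB .
\]
We let $K\to\infty$. Rings, and killings at sites of $q\Z$, will be called \emph{slow} events. Their total rate is bounded. Suppose that the state is not diagonal and at most one site of $q\Z$ is occupied. Then the other killings alone lead to a diagonal state in expected time $O(1/K)$. So the next slow event precedes the end of the cycle with probability $O(1/K)$.

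Let $x\notin q\Z$. With probability $1-O(1/K)$, a cycle from $\bar x$ consists of one step to $y=x\pm1$, followed by a gambler's ruin between the two sites. Hence
\begin{equation}\label{eq:ruin}
p(x,y)=\frac{1}{2(1+r+\dots+r^{N-1})}+O(1/K),\qquad r=k_y/k_x .
\end{equation}
By Lemma \ref{lem:cyc}(i), also $\sum_{|y-x|\ge2}|y-x|\,p(x,y)=O(1/K)$.

Now start from $\bar0$ and count slow events from the first ring on. The first $N$ of them cannot bring a particle to $\pm q$. So the cycle contains more than $N$ slow events with probability $O(K^{-N})$. A particle can leave $0$ only through a slow event. Therefore a cycle with at most $N$ slow events which ends away from $0$ contains exactly $N$ departures from $0$, no other slow event, and no return to $0$. Such a cycle uses only the sites $0,\pm1$. In particular,
\[
\sum_{|y|\ge2}|y|\,p(0,y)=O(K^{-N}).
\]

Let $i$ and $j$ be the numbers of particles at $1$ and $-1$. The transitions allowed in such a cycle, and their rates, are
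\begin{align*}
(i,j)\to(i+1,j)&:\ (N-i-j)(1+i), & (i,j)\to(i-1,j+1)&:\ Kij,\\
(i,j)\to(i,j+1)&:\ (N-i-j)(1+j), & (i,j)\to(i+1,j-1)&:\ KBij .
\end{align*}
The total rate of the events that are slow or change $(i,j)$ is $KQ(i,j)+O(1)$, where
\[
Q(i,j)=i(N-i)+Bj(N-j).
\]
Give each allowed transition out of $(i,j)$ a weight equal to its rate at $K=1$ divided by $Q(i,j)$. At $(0,0)$ we omit the division. The weight of a path is the product of these weights. Let $E_+$ and $E_-$ be the total weights of the paths from $(0,0)$ to $(N,0)$ and to $(0,N)$. They are finite, and by monotone convergence
\begin{equation}\label{eq:entry}
K^{N-1}p(0,\pm1)\to E_\pm/(2N).
\end{equation}

Consider the continuous time walk with jump rates $p(x,y)$, multiplied by $K^{N-1}$ when $x\in q\Z$. Its velocity has the sign of $v$. Its rates converge, together with their first moments, to those of a periodic nearest neighbor walk with positive rates. For the limit walk, divide the product of the rates to the right over one period by the product of the rates to the left. By \eqref{eq:ruin} and \eqref{eq:entry}, the quotient is
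\[
E_+/(B^{N-1}E_-).
\]
The limit walk has zero velocity only if this quotient is $1$. It remains to find $B$ for which it is not.

\emph{Step 3: the limit $B\to\infty$.} Weights of transitions out of $(i,0)$ do not depend on $B$. Out of a state with $j\ge1$, the transition to $(i+1,j-1)$ has weight tending to $i/(N-j)$. The other transitions out of such a state have weight $O(1/B)$, and we call them costly. A path with $r$ costly transitions has length at most $2N+2r$, so these paths have total weight at most $C(C/B)^r$. Hence only the paths with the fewest costly transitions matter.

Put $s=N/(N-1)$. Without costly transitions, a path moves from $(i,0)$ to $(i+1,0)$ either directly or through $(i,1)$. The combined limiting weight is $(N-i)(1+si)/Q(i,0)$. Therefore
\begin{equation}\label{eq:Ep}
E_+\to N\prod_{j=1}^{N-1}\Big(1+\frac1j+\frac1{N-1}\Big)
=N\sum_{S}\frac1{(N-1)^{|S|}}\prod_{j\in S^c}\Big(1+\frac1j\Big).
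\end{equation}
Here $S$ runs over the subsets of $\{1,\dots,N-1\}$, and $S^c$ is the complement in that set.

A path to $(0,N)$ has at least $N-1$ costly transitions. If it has exactly $N-1$, it reaches some $(i,0)$ with $i\le N-1$ as above, and then increases $j$ at each of its last $N$ transitions. The limiting weight of the first part, including the next denominator $Q(i,0)$, is
\[
\frac{\prod_{l=0}^{i-1}(N-l)(1+sl)}{\prod_{l=1}^{i}l(N-l)}=\frac{N}{(N-i)\,i!}\prod_{l=0}^{i-1}(1+sl).
\]
Let $S$, with $|S|=i$, be the set of values of $j$ at which the increase $j\to j+1$ takes a particle from site $1$. The product of the last $N$ rates is
\[
i!\,(N-i)!\prod_{j\in S}j\prod_{j\in S^c}(1+j).
\]
The product of the last $N-1$ denominators is asymptotic to $B^{N-1}((N-1)!)^2$. Thus
\begin{equation}\label{eq:Em}
B^{N-1}E_-\to N\sum_S\ \prod_{l=0}^{|S|-1}\frac{1+sl}{N-1-l}\ \prod_{j\in S^c}\Big(1+\frac1j\Big).
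\end{equation}
The terms with $|S|\le1$ in \eqref{eq:Ep} and \eqref{eq:Em} agree. Each term with $|S|\ge2$ is strictly larger in \eqref{eq:Em}, and such terms exist exactly when $N\ge3$. So $v<0$ if we choose first $B$ and then $K$ large.
\end{proof}

\section{Analysis of the stationary distribution via a random potential}\label{sec:pot}

In this section and the next we work under the assumptions of Theorem \ref{thm:sinai}. Put $I_n=[-n,n]$. A function $w$ of the medium is \emph{local} if it depends on finitely many coordinates. We write $w_z=w(\theta_zk)$.

For a finite interval $I$, let $m_I(x)$ be the stationary probability of $\bar x$ for the process in $I$. The process watched only on the diagonal has generator $2N(p_I-1)$, so $m_I$ is invariant for $p_I$. Let $H_y$ be the hitting time of $y$ by $Y$. Let $e_I(x,y)$ be the probability that $Y$, started at $x$, hits $y$ before returning to $x$. For the process in $I$ and $x\neq y$,
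\begin{gather}
\P_{\bar x}(X_t=\bar y)\le \frac{m_I(y)}{m_I(x)},\qquad \P_x(Y_n=y)\le\frac{m_I(y)}{m_I(x)},\label{eq:inv}\\
\frac{m_I(y)}{m_I(x)}=\frac{e_I(x,y)}{e_I(y,x)}=\E_x[\text{number of visits to $y$ before returning to $x$}],\label{eq:exc}\\
\frac1{m_I(x)\,e_I(x,y)}\le C\sum_{z=x\wedge y}^{x\vee y}\frac1{m_I(z)}.\label{eq:cap}
\end{gather}
The first two lines are standard consequences of invariance. The third is the comparison with the symmetrized chain (cf.\ \cite{GL}). Indeed, for $u(z)=\P_z(H_x<H_y)$, invariance gives
\[
m_I(x)e_I(x,y)=\sum_zm_I(z)u(z)(u-p_Iu)(z)=\frac12\sum_{z,z'}m_I(z)p_I(z,z')(u(z')-u(z))^2 .
\]
Keep the terms with $z'=z+1$, and use Lemma \ref{lem:cyc}(iii) and the Cauchy-Schwarz inequality.

We want to show that
\[
\xi_I=\log\big(m_I(0)/m_I(1)\big)
\]
hardly depends on the remote parts of $I$. Note that $|\xi_I|\le C$ by \eqref{eq:exc}. The danger is that $Y$ may cross a high barrier in one long jump. So we first show that barriers grow sublinearly.

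\begin{lemma}\label{lem:travel}
For every $\eps>0$ there are $D<\infty$, $c_\eps>0$ and a bounded function $w\ge0$ of $k|_{I_D}$, with $\Eb w<\eps$, such that the following holds for every medium, all $x<y$ and every interval $I\supset[x,y]$. With probability at least
\[
c_\eps\exp\Big(-\sum_{z=x}^yw_z\Big),
\]
the chain $p_I$ started at either endpoint of $[x,y]$ reaches the other within $D(y-x)$ steps, without leaving $[x,y]$.
\end{lemma}

\begin{proof}
For the chain on $\Z$, let $\psi(x,y)=-\log\P_x(H_y<\infty)$. This function is subadditive, and $0\le\psi(x,y)\le C|x-y|$. By Kingman's theorem, $\psi(0,n)/n$ converges a.s.\ and in $L^1$ to a constant. The law of the medium is invariant under reflection, so $\psi(0,-n)/n$ has the same limit. If the limit were positive, $Y$ would visit only finitely many sites, contrary to Lemma \ref{lem:cyc}(iii). So we can fix $M$ with $\Eb\psi(0,\pm M)<\eps M/2$.

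For $D>M$, let $e^{-\psi_D^\pm}$ be the probability that $Y$ goes from $0$ to $\pm M$ within $D$ steps, before any particle reaches $\{-D,D\}$. Then $\psi_D^\pm\le CM$, and $\psi_D^\pm$ decreases to $\psi(0,\pm M)$ as $D\to\infty$. For large $D$, the function $w=(\psi_D^++\psi_D^-)/M$ has mean less than $\eps$.

Among the $M$ maximal progressions with difference $M$ in $[x+D,y-D]$, choose the one on which the sum of $Mw_z$ is smallest. This sum is at most $\sum_{z=x}^yw_z$. Let the chain follow that progression, using the events just defined. Cover the remaining distance, which is at most $2(D+M)$, by nearest neighbor steps.
\end{proof}

\begin{lemma}\label{lem:local}
There is a bounded local function $w\ge0$ with $\Eb w<1/20$ and the following property. For every medium with $\sum_{|z|\le2n}w_z\le n$, and every interval $I'$ with $I_n\subset I'\subset I_{2n}$,
\[
|\xi_{I'}-\xi_{I_n}|\le Ce^{-cn}.
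\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Write $I=I_n$, and let $u(y)=\P_y(H_1<H_0)$ for the chain in $I$.

\emph{Step 1: $u$ is almost constant far from the origin.} Take $w'$ from Lemma \ref{lem:travel} with $\eps=\lambda/400$, and assume that $\sum_{|z|\le2n}w'_z\le\lambda n/10$. Call $z\in[2,n/4]$ good if
\[
w'_{z+1}+\dots+w'_y\le\lambda(y-z)\qquad\text{for all }y\in(z,n].
\]
Starting from the left, cover the other sites of $[2,n/4]$ by disjoint intervals $[z,y)$ for which this inequality fails. Their total length is at most $n/10$. Hence there are at least $n/10$ good sites $z_1<z_2<\cdots$.

Let $z$ be good and $y>z$. Start $Y$ at $y$. Let $Z$ be its first position in $(-\infty,z]$, and let $g(x)$ be the expected number of visits to $x$ before then. By Lemma \ref{lem:travel}, each visit to $x>z$ is followed, with probability at least $ce^{-\lambda(x-z)}$, by a visit to $z+1$ within $D(x-z)$ steps and before entering $(-\infty,z]$. Each visit to $z+1$ is counted in this way at most $D(x-z)+1$ times. So
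\[
g(x)\le C(x-z)e^{\lambda(x-z)}g(z+1).
\]
Also $\P_y(Z=z)\ge c\,g(z+1)$. By Lemma \ref{lem:cyc}(ii), for $j\ge0$,
\[
\P_y(Z=z-j)=\sum_{x>z}g(x)p_I(x,z-j)\le Ce^{-2\lambda j}\,\P_y(Z=z).
\]
Summing over $j$ shows that $\P_y(Z=z)\ge c$.

Let $O_r$ be the oscillation of $u$ on $[z_r,n]$, and let $O_r=1$ for $r\le0$. For $y,y'\ge z_r$, let $Z,Z'$ be independent entrance points to $(-\infty,z_r]$ from $y$ and $y'$. Put $L=z_r-\min(Z,Z')$. Since $u$ is harmonic on $(z_r,n]$,
\[
|u(y)-u(y')|\le\E|u(Z)-u(Z')|\le\E[O_{r-L};\,L\ge1].
\]
We have $\P(L=0)\ge c$, and $L$ has a uniform exponential tail. So there is a constant $\rho>0$ with $\E[e^{\rho L};L\ge1]\le1$. Induction gives $O_r\le e^{-\rho r}$. Thus $u$ oscillates by at most $e^{-\rho n/10}$ on $[n/4,n]$. The same argument applies to $[-n,-n/4]$.

\emph{Step 2: comparison of $I$ and $I'$.} Extend $u$ to $I'$ by its values at $\pm n$. There is $c_1>0$ such that
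\[
|p_{I'}u(y)-u(y)|\le Ce^{-c_1n},\qquad y\in I'\setminus\{0,1\}.
\]
This follows from Lemma \ref{lem:cyc}(iv) for $|y|\le n/2$, and from Step 1 and Lemma \ref{lem:cyc}(ii) for the other $y$.

Now take $w''$ from Lemma \ref{lem:travel} with $\eps=c_1/80$, and assume also that $\sum_{|z|\le2n}w''_z\le c_1n/2$. For the chain in $I'$ we then have $\E_yH_0\le Cne^{c_1n/2}$ for every $y$. Let $u'$ be the analogue of $u$ in $I'$. By Dynkin's formula at time $H_0\wedge H_1$,
\[
|u'-u|\le Cne^{-c_1n/2}.
\]
The quantities $e_I(0,1)=p_Iu(0)$ and $e_I(1,0)=1-p_Iu(1)$ are bounded below, and likewise in $I'$. The required bound follows from \eqref{eq:exc} and Lemma \ref{lem:cyc}(iv).

Finally, let $w=10w'/\lambda+2w''/c_1$. Its mean is less than $1/20$, and the hypothesis of the lemma implies both assumptions made above.
\end{proof}

The sequence $(w_z)$ is bounded and finitely dependent. So the hypothesis of Lemma \ref{lem:local} fails with probability at most $Ce^{-cn}$. Consequently, $\xi=\lim\xi_{I_n}$ exists a.s., and
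\begin{equation}\label{eq:ql}
\Eb(\xi-\xi_{I_n})^2\le Ce^{-cn}.
\end{equation}
The same limit is obtained along $x+I_n$ for any fixed $x$. Define the \emph{potential} by $V(0)=0$ and $V(x+1)-V(x)=\xi_x:=\xi(\theta_xk)$. Then, a.s.,
\begin{equation}\label{eq:pot}
\lim_{n\to\infty}\frac{m_{I_n}(y)}{m_{I_n}(x)}=e^{V(x)-V(y)},\qquad x,y\in\Z .
\end{equation}

\begin{proposition}\label{prop:clt}
There is $\sigma\in(0,\infty)$ such that $\big(V(\lfloor nu\rfloor)/(\sigma\sqrt n)\big)_{u\in\R}$ converges in distribution to a two-sided standard Brownian motion.
\end{proposition}

\begin{proof}
The reflection $x\mapsto1-x$ changes the sign of $\xi$, so $\Eb\xi=0$. By \eqref{eq:ql}, the covariances $\Eb\xi_0\xi_x$ decay exponentially. With $\sigma^2=\sum_x\Eb\xi_0\xi_x$, we get
\[
\Eb V(n)^2=\sigma^2n+O(1).
\]
We use \cite[Thm.~21.1]{Bil}: the partial sums of the shifts of a centered $L^2$ function of an i.i.d.\ sequence satisfy the invariance principle, provided that $\sigma>0$ and that the $L^2$ distances from this function to the functions of $k|_{I_n}$ are summable in $n$. In view of \eqref{eq:ql} and stationarity, we only have to exclude $\sigma=0$.

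\emph{Step 1: a consequence of $\sigma=0$.} Let $k^\circ$ be a random medium. Obtain $k$ and $k'$ from it by two independent resamplings of the coordinates in $I_l$.

If $\sigma=0$, then $V(n)$ is bounded in $L^2$. A stationary sequence whose partial sums are bounded in $L^2$ is a coboundary \cite{Leo}, that is, $\xi=g\circ\theta_1-g$ with $g\in L^2$. Approximating $g$ by local functions, we see that $g(\theta_xk)-g(\theta_xk')\to0$ in $L^2$ as $|x|\to\infty$. Hence, for every $l$,
\begin{equation}\label{eq:zero}
\Delta:=\sum_{x\in\Z}\big(\xi_x(k)-\xi_x(k')\big)=0\quad\text{a.s.}
\end{equation}
The series converges absolutely a.s., by \eqref{eq:ql}. We will contradict \eqref{eq:zero} for large $l$.

\emph{Step 2: reduction to a finite interval.} Let $w$ be as in Lemma \ref{lem:local}. With probability tending to $1$ as $l\to\infty$,
\begin{equation}\label{eq:typ}
\sum_{|z|\le4r}w_z(k^\circ)\le r/2\qquad\text{for all }r\ge l .
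\end{equation}
Changing the medium in $I_l$ changes these sums by at most $Cl$. Put $n=C_1l$ for a large fixed integer $C_1$. On the event \eqref{eq:typ}, Lemma \ref{lem:local} then applies with center $x$ and radius $r$ whenever $r\ge\max(n,|x|)/2$. This is so whatever the values of the medium in $I_l$ are.

For $|x|\ge n$, the interval of radius $\lceil|x|/2\rceil$ about $x$ misses $I_l$. So $|\xi_x(k)-\xi_x(k')|\le Ce^{-c|x|}$. For $|x|\le n$, the interval $I'=I_{3n}$ lies between $x+I_{2n}$ and $x+I_{4n}$. So $\xi_x$ is within $Ce^{-cn}$ of $\log(m_{I'}(x)/m_{I'}(x+1))$. Summing over $x$, we obtain
\begin{equation}\label{eq:fin}
|\Delta-\Gamma(k)+\Gamma(k')|\le Cne^{-cn},\qquad\text{where }\ \Gamma=\log\frac{m_{I'}(-n)}{m_{I'}(n)} .
\end{equation}

\emph{Step 3: inserting a pump.} A nonzero polynomial in $q$ variables cannot vanish on the $q$-th power of an infinite set. By Proposition \ref{prop:per}, there is a periodic medium $\kappa$ with values in the support of $k_0$ and with $v\ne0$. After a reflection, $v>0$. In the medium $\kappa$, the chain $Y$ is a Markov additive process with finitely many phases, exponential tails and positive drift. By Chernoff's bound, it ever drops by $r$ with probability at most $Ce^{-cr}$.

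Suppose that $k=\kappa$ on $I_l$, and consider the chain in $I'$. There is $c_2>0$ such that
\begin{equation}\label{eq:against}
\P_n(H_{-n}\le s)\le Cs^2e^{-c_2l},\qquad s\ge1 .
\end{equation}
Indeed, one of the first $s$ jumps is longer than $l/10$ with probability at most $Cse^{-cl}$. Otherwise the chain must, at some point, travel from $[l/4,l/2]$ to below $-l/4$ inside $[-l/2,l/2]$. There each step can be coupled with a step in $\kappa$, with error $Ce^{-cl}$, by Lemma \ref{lem:cyc}(iv). A union bound over the starting time gives \eqref{eq:against}.

Next let $\Theta=\max_{y\in I'}\E_yH_n$. We claim that
\begin{equation}\label{eq:with}
\Theta\le e^{c_2l/10}
\end{equation}
for a set of $k^\circ$ whose probability tends to $1$. Fix small $\eps,\delta>0$, and take $\tilde w$ and $D$ from Lemma \ref{lem:travel}. With probability tending to $1$, we have $\sum_{z\in I'}\tilde w_z(k^\circ)\le7\eps n$. From any $y$ we lead the chain to $n$ as follows.
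\begin{itemize}
\item Outside $I_{l+D}$ we use Lemma \ref{lem:travel}.
\item Where $(1-\delta)l\le|x|\le l+D$, we use nearest neighbor steps to the right.
\item In the middle we couple with the chain in $\kappa$. For large $l$, with probability at least $1/2$, it passes $(1-\delta)l$ within $Cl$ steps and never comes within $\delta l/2$ of $\pm l$ on the way.
\end{itemize}
This takes $O(l)$ steps and succeeds with probability at least $c\exp(-7\eps C_1l-C\delta l)$, where $C$ does not depend on $\eps$ or $\delta$. Repeated trials give \eqref{eq:with}, if $\eps$ and $\delta$ are small enough.

The expected number of visits to $-n$ before $H_n$, starting from $-n$, is $1/e_{I'}(-n,n)$. So this quantity is at most $\Theta$. By \eqref{eq:against} and Markov's inequality for the return time to $n$,
\[
e_{I'}(n,-n)\le Cs^2e^{-c_2l}+(1+\Theta)/s .
\]
Take $s=e^{c_2l/4}$ and use \eqref{eq:exc}. We get $e^{\Gamma(k)}\le Ce^{-c_2l/20}$, so $\Gamma(k)\le-2$ for large $l$. By symmetry, $\Gamma(k')\ge2$ if $k'$ equals the mirror image of $\kappa$ on $I_l$, again for most $k^\circ$.

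Fix a large $l$. The function $\Gamma$ is uniformly continuous on $[k_-,k_+]^{I'}$. The resampled coordinates are independent of $k^\circ$, and they fall in any given neighborhoods of the two patterns with positive probability. Hence, with positive probability, \eqref{eq:typ} holds, $\Gamma(k)\le-1$ and $\Gamma(k')\ge1$. On this event \eqref{eq:fin} contradicts \eqref{eq:zero}.
\end{proof}

\section{Trapping in a valley of the potential}\label{sec:trap}

The rest of the proof follows Sinai's argument, with \eqref{eq:inv}--\eqref{eq:cap} in place of the explicit formulas for birth and death chains.

We recall some facts about a two-sided Brownian motion $W$; see \cite{NP,Kes}. A point $u$ is a $1$-minimum if it minimizes $W$ on an interval at both ends of which $W\ge W(u)+1$. The $1$-maxima are the $1$-minima of $-W$. The two kinds of points form an alternating, doubly infinite sequence without accumulation points. Let $\alpha<0<\gamma$ be consecutive $1$-maxima, and let $\beta$ be the $1$-minimum between them. Then $\beta$ has the density \eqref{eq:KG}, and a.s.:
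\begin{itemize}
\item[(a)] $\beta$ is the only minimizer of $W$ on $[\alpha,\gamma]$, and $\alpha$, $\gamma$ are the only maximizers on $[\alpha,\beta]$, $[\beta,\gamma]$, respectively;
\item[(b)] $\min(W(\alpha),W(\gamma))>W(\beta)+1$;
\item[(c)] $W(u')-W(u)<1$ whenever $u\in[\alpha,\gamma]$ and $u'$ lies between $u$ and $\beta$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:sinai}]
Put $\ell=(\log t)^2/\sigma^2$, and let $t\to\infty$ along any sequence. By Proposition \ref{prop:clt} and Skorokhod's representation, we may use a different copy of the medium for each $t$, so that
\[
V(\lfloor\ell u\rfloor)/\log t\to W(u)
\]
locally uniformly, a.s. Fix such a realization, and assume by symmetry that $\beta>0$. It suffices to show that $J_t/\ell\to\beta$ in $\P$-probability. We call an event \emph{likely} if its probability tends to $1$.

For each $t$, choose $n$ so large that two conditions hold. First, it is likely that the processes in $I_n$ and in $\Z$ agree for $t^2$ cycles. Second, the ratios in \eqref{eq:pot} are within a factor $2$ of their limits for $|x|,|y|\le(\log t)^3$. We work in $I_n$ and drop it from the notation.

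Let $r=C_2\log t$ with $C_2$ large. By Lemma \ref{lem:cyc}(ii), it is likely that each of the first $t^2$ cycles has duration at most $r$ and $\Lambda\le r$. For $u\in\{\alpha,\beta,\gamma\}$, let $x_u=\lfloor\ell u\rfloor$ and $U_u=[x_u-r,x_u+r]$. Thus it is likely that $Y$ does not jump over any of these three windows. Since $r=o(\ell)$, we have $V=(W(u)+o(1))\log t$ on $U_u$.

\emph{Reaching the bottom.} The number of excursions from $0$ begun before $H_{x_\beta}$ has mean $1/e(0,x_\beta)$. By Wald's identity, \eqref{eq:exc}, \eqref{eq:cap} and (a),
\[
\P_0(Y\text{ hits }U_\alpha\text{ before }x_\beta)\le\sum_{z\in U_\alpha}\frac{m(z)}{m(0)e(0,x_\beta)}
\le t^{\max_{[0,\beta]}W-W(\alpha)+o(1)}\to0 .
\]
By \eqref{eq:cap} and (c), there is $\delta>0$ such that the expected number of steps spent in $[x_\alpha,x_\beta)$ before $H_{x_\beta}$ is at most
\[
\sum_{y=x_\alpha}^{x_\beta-1}\frac1{e(y,x_\beta)}\le C\sum_{x_\alpha\le y\le z\le x_\beta}e^{V(z)-V(y)}\le t^{1-2\delta}.
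\]
So it is likely that $Y$ enters $U_\beta$ within $t^{1-\delta}$ steps. Let $\tau$ be the real time of this entrance. It is likely that $\tau\le rt^{1-\delta}\le t$.

\emph{Staying in the valley.} Every cycle contains a ring, so it is likely that at most $5Nt$ cycles begin by time $2t$. Start $Y$ at $y\in U_\beta$. By \eqref{eq:inv} and (b), it visits $U_\alpha\cup U_\gamma$ within $5Nt$ steps with probability at most
\[
5Nt\sum_{z\in U_\alpha\cup U_\gamma}m(z)/m(y)\to0 .
\]
Let $\bar z_*$ be the first diagonal state of $X$ at or after time $t$. It is therefore likely that $z_*\in[x_\alpha,x_\gamma]$ and that this state occurs by time $t+r$.

\emph{The position at time $t$.} Fix $\eps>0$, and let $F=\{z\in[x_\alpha,x_\gamma]:|z-x_\beta|>\eps\ell\}$. By (a), \eqref{eq:inv} and the strong Markov property, there is $\delta'>0$ such that
\[
\P(\tau\le t,\ X_s=\bar z)\le t^{-\delta'},\qquad s\ge t,\ z\in F.
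\]
A diagonal state persists for one unit of time with probability at least $e^{-2N}$. Integrating over $s\in[t,t+r+1]$, we obtain
\[
\P(z_*\in F)\le e^{2N}(r+1)\,|F|\,t^{-\delta'}+o(1)\to0 .
\]
Finally, it is likely that all particles at time $t$ are within $2r$ of $z_*$. Hence $X^i_t/\ell\to\beta$ in probability for every $i$, and the same holds for $J_t$.
\end{proof}

\section{Estimates based on the Green function}\label{sec:two}

Now let $N=2$ and $d\ge1$. Let $G$ be the Green function of one killed walk, and put $m(x)=G(x,x)$. Then $(2d+k_+)^{-1}\le m\le k_-^{-1}$.

At the end of a cycle, choose one of the two particles uniformly. Let $\zeta_0,\zeta_1,\dots$ be the nearest neighbor path traced by its ancestors during the cycle. This path has at most $\Lambda$ steps. Let $\nu_x(u,v)$ be its expected number of steps from $u$ to $v$, for a cycle from $\bar x$.

\begin{lemma}\label{lem:bal}
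The measure $m$ is invariant for $p$, and $\sum_xm(x)\nu_x(u,v)$ is symmetric in $u$ and $v$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cyc}(ii),(iv) and dominated convergence, it is enough to consider a finite box. Let $-A$ be the symmetric generator of the killed walk, so that $G=A^{-1}$ and $Gk=1$.

Regard $G$ as a measure on pairs. Motion and killing change it at rate $-AG-GA=-2\,\mathrm{Id}$. Births add mass at $\bar x$ at rate $2Gk(x)=2$. So $G$ is stationary for $X$, as found in \cite{Kw}. It follows that $m$ is invariant for $p$, and that
\[
\sum_xm(x)\,\E_{\bar x}[\text{time spent at $(u,z)$ during a cycle}]=G(u,z)/(4d).
\]

Let $s_t=e^{-tA}1$ be the survival probability. The spine passes through the particle that outlives the other, so
\[
h_1(v,z)=\int_0^\infty s_t(v)\,As_t(z)\,dt.
\]
This equals $1/2$ on the diagonal. Hence $h_1(v,z)$ is also the conditional probability that a step of particle $1$ leading to the state $(v,z)$ belongs to $\zeta$. For neighbors $u,v$ we conclude, as in \cite{LL}, that
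\[
\sum_xm(x)\nu_x(u,v)=\frac1{2d}\sum_zG(u,z)h_1(v,z)=\frac1{2d}\int_0^\infty s_t(u)s_t(v)\,dt .\qedhere
\]
\end{proof}

The chain $Y$ need not be reversible. However, the lemma allows us to close each jump of $Y$ into a loop by returning along $\zeta$, and this yields a sector condition. Loops of bounded length were used in a similar way in \cite{DK}. The passage from a sector condition to an invariance principle is classical \cite{KLO}; we include it for completeness.

\begin{proof}[Proof of Theorem \ref{thm:two}]
\emph{Step 1: the sector condition.} Let $\cH$ be the Hilbert space of functions $f(k,x)$ with
\[
f(k,x+y)=f(k,x)+f(\theta_xk,y),\qquad \|f\|^2=\sum_{|e|=1}\Eb f(k,e)^2<\infty.
\]
For $\varphi\in L^2(\Pb)$, let $\nabla\varphi(k,x)=\varphi(\theta_xk)-\varphi(k)$. Let $\cH_0$ be the closure of these gradients. Deterministic linear functions of $x$ are orthogonal to $\cH_0$. Omitting the argument $k$, define
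\[
\cB(f,g)=\Eb\Big[m(0)\,\E_{\bar0}\sum_j\frac{f(\zeta_{j-1})+f(\zeta_j)}2\,\big(g(\zeta_j)-g(\zeta_{j-1})\big)\Big].
\]
On $\{\Lambda=r\}$, the sum involves only the increments of $f$ and $g$ along $O(r^d)$ fixed edges. So Lemma \ref{lem:cyc}(ii) gives
\[
|\cB(f,g)|\le C\|f\|\,\|g\|.
\]
For $f=g$ the sum telescopes, and Lemma \ref{lem:cyc}(iii) gives
\[
\cB(f,f)=\tfrac12\Eb\big[m(0)\E_0f(Y_1)^2\big]\ge c\|f\|^2 .
\]

The function $a(u,v)=\frac12(\varphi(\theta_uk)+\varphi(\theta_vk))(g(v)-g(u))$ on edges is stationary and antisymmetric. Shifting $u$ to the origin, we get
\[
\Eb\Big[m(0)\sum_{u,v}\nu_0(u,v)a(u,v)\Big]=\sum_{|e|=1}\Eb\Big[a(0,e)\sum_xm(x)\nu_x(0,e)\Big]=0,
\]
because the terms for $e$ and $-e$ cancel by Lemma \ref{lem:bal}. Therefore
\begin{equation}\label{eq:ibp}
\cB(\nabla\varphi,g)=-\Eb\big[m(0)\,\varphi\,\E_0g(Y_1)\big].
\end{equation}

\emph{Step 2: a martingale.} By the Lax-Milgram theorem, for each coordinate $x_i$ there is $\chi_i\in\cH_0$ with $\cB(f,x_i+\chi_i)=0$ for all $f\in\cH_0$. By \eqref{eq:ibp}, $M_n=Y_n+\chi(Y_n)$ is a martingale in almost every medium.

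Let $\mathbf Q$ be the probability measure with density proportional to $m(0)$ with respect to $\Pb$. By Lemma \ref{lem:bal}, the chain $\omega_n=\theta_{Y_n}k$ is stationary under $\mathbf Q$. Let $P$ be its transition operator on $L^2(\mathbf Q)$. Its Dirichlet form $\cE(\varphi)=\langle\varphi,(1-P)\varphi\rangle$ is comparable to $\|\nabla\varphi\|^2$. In particular, the chain is ergodic.

The ergodic theorem and the martingale invariance principle show that $n^{-1/2}M_{\lfloor nt\rfloor}$ converges, in almost every medium, to a Brownian motion with deterministic covariance. Its variance in direction $u\in\R^d$ is at least $c\|u\cdot x+u\cdot\chi\|^2\ge c|u|^2$.

\emph{Step 3: the corrector is negligible.} We start $\omega$ from $\mathbf Q$. Write $\chi_i=\nabla\varphi+g$, with $\varphi$ bounded and $\|g\|\le\eps$. Let $F=\E_0g(Y_1)$. Then $g(Y_l)-\sum_{j<l}F(\omega_j)$ is a martingale whose increments have variance at most $C\eps^2$. By \eqref{eq:ibp},
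\[
|\langle F,\psi\rangle|\le C\eps\,\cE(\psi)^{1/2},\qquad \psi\in L^2(\mathbf Q).
\]
Let $\psi$ solve $\big(\frac1n+1-\frac12(P+P^*)\big)\psi=F$. Then $\frac1n\langle\psi,\psi\rangle+\cE(\psi)\le C\eps^2$. Put
\[
a_j=\psi(\omega_{j+1})-P\psi(\omega_j),\qquad b_j=\psi(\omega_j)-P^*\psi(\omega_{j+1}),\qquad R=(1-P^*)\psi .
\]
The $a_j$ are martingale differences, and the $b_j$ are reversed martingale differences. The second moments of $a_j$, $b_j$ and $R$ are at most $2\cE(\psi)$. Moreover,
\[
\sum_{j<l}F(\omega_j)=\frac1n\sum_{j<l}\psi(\omega_j)+\frac12\sum_{j<l}(a_j+b_j)+\frac{R(\omega_0)-R(\omega_l)}2 .
\]
By Doob's inequality, $\max_{l\le n}|g(Y_l)|$ has $L^2$ norm at most $C\eps\sqrt n$. Since $\eps$ is arbitrary and $\mathbf Q$ is equivalent to $\Pb$, it follows that $n^{-1/2}\max_{l\le n}|\chi(Y_l)|\to0$ in probability under the averaged law.

\emph{Step 4: return to real time.} By the ergodic theorem, the total duration of the first $n$ cycles, divided by $n$, converges to a constant in $(0,\infty)$. By Lemma \ref{lem:cyc}(ii), with probability tending to $1$, during each of these cycles all particles stay within $C\log n$ of the site where it began. The invariance principle therefore passes from $M$ to the particles and to the spine.
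\end{proof}

\end{document}
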